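\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{counterexample}[theorem]{Counterexample}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\D}{{\mathrm D}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the Brezis--Van Schaftingen--Yung estimates on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

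\begin{abstract}
Han, Xu and Zhu obtained two-sided asymptotic estimates of Brezis--Van Schaftingen--Yung type on metric measure spaces which need not be doubling or support a Poincar\'e inequality. We give a short proof of their theorem. A single application of the triangle inequality shows that the points at which a pointwise form of the lower estimate fails lie in countably many porous sets, and Fatou's lemma does the rest. Both constants are improved, and the lower estimate extends from Lipschitz functions to all Borel functions.
\end{abstract}
\noindent\textbf{MSC} (2020)\textbf{:} 46E36, 28A75, 30L99

\section{Introduction}

The formulas of Bourgain--Brezis--Mironescu \cite{BBM} and of Brezis--Van Schaftingen--Yung (BVY) \cite{BVY} recover the Sobolev seminorm of a function on $\R^n$ from its differences. On a metric measure space $(X,\d,\mm)$, the BVY formula concerns the behavior of $\lambda^p(\mm\times\mm)(E_{\lambda,u})$ as $\lambda\to+\infty$, where
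\begin{equation}\label{E}
E_{\lambda,u}:=\Big\{(x,y)\in X\times X:\ x\neq y,\ |u(x)-u(y)|\geq\lambda\,\d(x,y)^{\frac Np+1}\Big\}.
\end{equation}
Non-local characterizations on doubling spaces with a Poincar\'e inequality were proved by Di Marino and Squassina \cite{DMS} and by Dai, Lin, Yang, Yuan and Zhang \cite{DLYYZ}. The recent papers \cite{HYYZ,DHYYZ} treat functionals of BVY type without a priori regularity of $u$, still for doubling measures. Han, Xu and Zhu \cite{HXZ} showed that for Lipschitz functions the following hypotheses suffice.

\begin{assumption}\label{assump}
Let $(X,\d,\mm)$ be a metric measure space and $N>0$.
\begin{itemize}
\item[(A)] Every porous Borel set has measure zero.
\item[(B)] For some $r_0>0$, the function $\Theta_{N,r_0}(x):=\sup_{0<r\leq r_0}r^{-N}\mm(B_r(x))$ has finite integral over every ball.
\end{itemize}
\end{assumption}

The purpose of this paper is to give a short proof of their main theorem \cite[Theorem 1.3]{HXZ}, in the following slightly stronger form. The pointwise Lipschitz constants $\lip(u)\leq\Lip(u)$, the densities $\theta_N^-\leq\theta_N^+$ and porosity are defined in Section~\ref{prelim}.

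\begin{theorem}[Theorems \ref{lower} and \ref{upper}]\label{main}
Let $p\geq1$ and $N>0$, and let $(X,\d,\mm)$ satisfy Assumption~\ref{assump}. Then every Lipschitz function $u$ with bounded support satisfies
\begin{align}
\varliminf_{\lambda\to+\infty}\lambda^p(\mm\times\mm)(E_{\lambda,u})
&\geq 5^{-N-p}\int_X\theta_N^-\,\frac{\lip(u)^{N+p}}{\Lip(u)^N}\,\d\mm,\label{low}\\
\varlimsup_{\lambda\to+\infty}\lambda^p(\mm\times\mm)(E_{\lambda,u})
&\leq\int_X\theta_N^+\,\Lip(u)^p\,\d\mm.\label{up}
\end{align}
Estimate \eqref{low} uses only {\rm(A)} and holds for every Borel function $u:X\to\R$. Estimate \eqref{up} uses only {\rm(B)}.
\end{theorem}

The constants obtained in \cite{HXZ} are $2^{-5N-3p}$ and $2$, respectively.

The difficulty lies in \eqref{low}. To our knowledge, its only previous proof is the five-step argument of \cite{HXZ}, which constructs large sets on which everything is uniform. There, the space is split according to the dyadic size of $\lip(u)/\Lip(u)$, the density is truncated, and uniformity is obtained from Lusin's theorem, compactness and two applications of Egoroff's theorem. A separate porosity argument compares $\lip(u)$ with the lower Lipschitz constant of a restriction of $u$. Finally, the auxiliary parameters are removed and the pieces are summed.

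We look instead at the \emph{bad} points, those $x$ for which the section of $E_{\lambda,u}$ at $x$ is too small along a sequence $\lambda\to+\infty$. Near such an $x$, take a point $w$ at which $u$ differs substantially from $u(x)$. If a bad point $y$ with the same density and slope bounds as $x$ were close to $w$, then a whole ball around $y$ would lie in the section at $x$, and that section would not be small. So $w$ is the center of a hole, and the bad points with given bounds form a porous set. This observation replaces all the reductions above, and it makes no use of the global Lipschitz constant.

\begin{remark}
The idea of placing a ball inside a section of $E_{\lambda,u}$, near a point of large oscillation, comes from Steps 3 and 4 of the proof of \cite[Theorem 3.1]{HXZ}. Splitting an exceptional set into countably many porous pieces is a classical device which goes back to Dolzhenko's work on cluster sets; see \cite{Zaj}. Our contribution is to use the ball itself to prove the porosity of the exceptional set. The proof of \eqref{up} is essentially that of \cite[Theorem 3.2]{HXZ}. We integrate over a neighborhood of the support instead of symmetrizing, which saves the factor $2$.
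\end{remark}

Section~\ref{prelim} fixes the notation, and Section~\ref{estimates} contains the whole proof of Theorem~\ref{main}. The last two sections, on which that proof does not depend, derive from it the other two results stated in the introduction of \cite{HXZ}: the characterization on Lipschitz differentiability spaces (Section~\ref{LDS}) and the equivalence with density bounds (Section~\ref{equivalence}).

\section{Preliminaries}\label{prelim}

As in \cite{HXZ}, a metric measure space is a non-empty Polish metric space $(X,\d)$ with a Radon measure $\mm$ which is positive and finite on the open balls $B_r(x)$. We write $\Lip_b(X,\d)$ for the Lipschitz functions with bounded support, and we set $0\cdot\infty=0$.

\begin{definition}[Lipschitz constants and densities]
For $u:X\to\R$, let $\omega_u(x,s):=\sup_{y\in B_s(x)}|u(y)-u(x)|$, and put
\begin{align*}
\lip(u)(x)&:=\varliminf_{s\to0^+}\frac{\omega_u(x,s)}{s},&
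\Lip(u)(x)&:=\varlimsup_{s\to0^+}\frac{\omega_u(x,s)}{s},\\
\theta_N^-(x)&:=\varliminf_{s\to0^+}\frac{\mm(B_s(x))}{s^N},&
\theta_N^+(x)&:=\varlimsup_{s\to0^+}\frac{\mm(B_s(x))}{s^N}.
\end{align*}
Thus $\Lip(u)(x)=\varlimsup_{y\to x}|u(y)-u(x)|/\d(x,y)$ if $x$ is not isolated. The quotient $\lip(u)^{N+p}/\Lip(u)^N$ is read as $0$ where $\Lip(u)\in\{0,+\infty\}$.
\end{definition}

\begin{definition}[Porous sets]
A set $P\subseteq X$ is porous if each $x\in P$ admits a number $\eta>0$ and points $w_n\to x$, $w_n\neq x$, such that no ball $B_{\eta\d(w_n,x)}(w_n)$ meets $P$.
\end{definition}

For a Borel function $u$, denote
\[
\hat E_{\lambda,u}(x):=\{y:(x,y)\in E_{\lambda,u}\},\qquad
F_\lambda(x):=\lambda^p\,\mm\big(\hat E_{\lambda,u}(x)\big).
\]
By Tonelli's theorem, $F_\lambda$ is Borel and
\begin{equation}\label{tonelli}
\lambda^p(\mm\times\mm)(E_{\lambda,u})=\int_XF_\lambda\,\d\mm.
\end{equation}

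\begin{remark}[Measurability]\label{borel}
The quantities $\mm(B_s(x))$ and $\sup_{B_s(x)}(\pm u)$ are lower semicontinuous in $x$ and left-continuous in $s$. Hence $\mm(B_s(x))$ and $\omega_u(x,s)$ are Borel in $x$, and all the suprema, infima and limits in $s$ which occur in this paper may be taken over rational $s$. Likewise, $\varliminf_{\lambda\to+\infty}F_\lambda$ may be computed along the integers, because $\lambda^{-p}F_\lambda$ is non-increasing in $\lambda$. All the resulting functions are therefore Borel.
\end{remark}

\section{The two BVY estimates}\label{estimates}

\subsection{The lower bound}

\begin{theorem}\label{lower}
Let $p\geq1$ and $N>0$, and let $u$ be a real Borel function on a metric measure space $(X,\d,\mm)$. For every $x$ outside a countable union of porous Borel sets,
\begin{equation}\label{pointwise}
\varliminf_{\lambda\to+\infty}F_\lambda(x)\geq5^{-N-p}\,\theta_N^-(x)\,\frac{\lip(u)(x)^{N+p}}{\Lip(u)(x)^N}.
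\end{equation}
In particular, Assumption~\ref{assump}{\rm(A)} implies \eqref{low}.
\end{theorem}

\begin{proof}
For positive rationals $a,\ell,L,\delta$ with $\ell<L$, let $P=P(a,\ell,L,\delta)$ be the set of all $x\in X$ such that
\begin{gather}
\mm(B_s(x))\geq as^N\quad\text{and}\quad\omega_u(x,s)\leq Ls\qquad\text{for all }s\in(0,\delta),\label{P1}\\
\lip(u)(x)>\ell\quad\text{and}\quad\varliminf_{\lambda\to+\infty}F_\lambda(x)<a\,(\ell/5)^{N+p}L^{-N}.\label{P2}
\end{gather}
These countably many sets are Borel by Remark~\ref{borel}. If \eqref{pointwise} fails at $x$, then $\theta_N^-(x)>0$ and $0<\lip(u)(x)\leq\Lip(u)(x)<+\infty$. Such an $x$ belongs to one of the sets $P$: take $a<\theta_N^-(x)$, $\ell<\lip(u)(x)$ and $L>\Lip(u)(x)$ close enough to these values (with $a$ large if $\theta_N^-(x)=+\infty$), and then take $\delta$ small.

\medskip
\noindent\textbf{Claim:} Each set $P$ is porous.

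Fix $x\in P$. Given $\lambda>0$, define radii $r>s>0$ by
\begin{equation}\label{radii}
\lambda(5r)^{\frac Np+1}=\ell r=Ls.
\end{equation}
Then $r\to0$ as $\lambda\to+\infty$, and $\lambda^ps^N=(\ell/5)^{N+p}L^{-N}$. By \eqref{P2}, there are therefore arbitrarily large $\lambda$ for which $s<\delta$,
\begin{equation}\label{small}
\mm\big(\hat E_{\lambda,u}(x)\big)<as^N,
\end{equation}
and some $w\in B_{3r}(x)$ satisfies $|u(w)-u(x)|>3\ell r$.

Suppose that $B_s(w)$ contains a point $y\in P$. Then $w\in B_s(y)$, so by \eqref{P1} at $y$, every $z\in B_s(y)$ satisfies
\[
|u(z)-u(x)|>3\ell r-2Ls=\ell r,\qquad \d(z,x)<3r+2s<5r.
\]
In view of \eqref{radii}, this gives $B_s(y)\subseteq\hat E_{\lambda,u}(x)$. But $\mm(B_s(y))\geq as^N$ by \eqref{P1}, contrary to \eqref{small}. Hence $B_s(w)\cap P=\emptyset$. Since $s>\frac{\ell}{3L}\d(w,x)>0$ and $w\to x$ as $\lambda\to+\infty$, the claim follows.

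\medskip
Under (A), we conclude that \eqref{pointwise} holds $\mm$-a.e., and \eqref{low} follows from \eqref{tonelli} and Fatou's lemma.
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{upper}
Let $p\geq1$ and $N>0$, and let $(X,\d,\mm)$ satisfy Assumption~\ref{assump}{\rm(B)}. Then \eqref{up} holds for every $u\in\Lip_b(X,\d)$.
\end{theorem}

\begin{proof}
Let $M$ be larger than the Lipschitz constant of $u$, and set $\rho:=(M/\lambda)^{p/N}$. For $y\in\hat E_{\lambda,u}(x)$ we have
\begin{equation}\label{quotient}
\lambda\,\d(x,y)^{\frac Np}\leq\frac{|u(x)-u(y)|}{\d(x,y)}<M,
\end{equation}
so $\hat E_{\lambda,u}(x)\subseteq B_\rho(x)$ and
\begin{equation}\label{ball}
F_\lambda(x)\leq M^p\,\frac{\mm(B_\rho(x))}{\rho^N}.
\end{equation}
Once $\rho\leq r_0$, the function $F_\lambda$ vanishes outside the bounded set $S:=\{x:\d(x,\supp u)<r_0\}$, and so it is dominated by the integrable function $M^p\Theta_{N,r_0}\chi_S$.

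Now fix $x$ and $L>\Lip(u)(x)$. Since $\rho\to0$, for large $\lambda$ inequality \eqref{quotient} holds with $L$ in place of $M$. Then so does \eqref{ball}, with the radius $(L/\lambda)^{p/N}$. Letting $\lambda\to+\infty$ and then $L\downarrow\Lip(u)(x)$, we obtain
\[
\varlimsup_{\lambda\to+\infty}F_\lambda(x)\leq\theta_N^+(x)\Lip(u)(x)^p
\]
wherever $\theta_N^+(x)<+\infty$, which by (B) is $\mm$-a.e. The reverse Fatou lemma and \eqref{tonelli} give \eqref{up}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
The constant $1$ in \eqref{up} cannot be lowered in general. For $X=\R$, $N=1$ and $u\in C_c^\infty(\R)$, both sides equal $2\int|u'|^p$, by the limit formula of \cite{BVY}.
\end{remark}

By \cite[Counterexample 3.3]{HXZ}, condition (B) cannot be dropped. Neither can (A), so the exceptional set in Theorem~\ref{lower} may carry mass.

\begin{counterexample}
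Let $X=\R^2$, $N=1$, and let $\mm$ be the sum of Lebesgue measure and length measure on the line $\Gamma=\{x_2=0\}$. Then {\rm(B)} holds. However, for $u(x)=x_2\varphi(x)$ with $\varphi\in C_c^\infty(\R^2)$ and $\varphi(0)\neq0$, the left-hand side of \eqref{low} is zero and the right-hand side is positive.
\end{counterexample}

\begin{proof}
Condition (B) follows from $\mm(B_r(x))\leq2r+\pi r^2$. On $\Gamma$ we have $\theta_1^-=2$ and $\lip(u)=\Lip(u)=|\varphi|$, so the right-hand side is positive. Every pair in $E_{\lambda,u}$ has a point off $\Gamma$. With $S$ and $\rho=(M/\lambda)^p\leq r_0$ as above, symmetry gives $(\mm\times\mm)(E_{\lambda,u})\leq2\mm(S)\pi\rho^2=O(\lambda^{-2p})$.
\end{proof}

\section{Application to Lipschitz differentiability spaces}\label{LDS}

A Lipschitz differentiability space is a metric measure space covered by countably many charts in which every Lipschitz function is differentiable almost everywhere; see \cite{Che,Bate}. We use two known facts about such spaces. First, porous sets are null \cite[Theorem 2.4]{BS}. Second, every Lipschitz function satisfies $\lip(u)=\Lip(u)=|\D u|_*$ almost everywhere, where $|\D u|_*$ is the minimal $*$-upper gradient \cite{Sch,CKS,BES}. Inserting these facts into Theorem~\ref{main} gives \cite[Corollary 1.5]{HXZ} with explicit constants.

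\begin{corollary}
Let $p,N\geq1$. Suppose that a Lipschitz differentiability space satisfies Assumption~\ref{assump}{\rm(B)}, and that $0<a\leq\theta_N^-\leq\theta_N^+\leq b<+\infty$ almost everywhere. Then, for $u\in\Lip_b(X,\d)$, the lower and upper limits of $\lambda^p(\mm\times\mm)(E_{\lambda,u})$ as $\lambda\to+\infty$ lie between
\[
5^{-N-p}a\,\big\||\D u|_*\big\|_{L^p(X,\mm)}^p\qquad\text{and}\qquad b\,\big\||\D u|_*\big\|_{L^p(X,\mm)}^p.
\]
\end{corollary}

\section{Equivalence with density bounds}\label{equivalence}

We finish with \cite[Theorem 1.6]{HXZ}. We use the same test functions as \cite{HXZ}, but need no further estimate of $E_{\lambda,u}$: it is enough to apply the two halves of Theorem~\ref{main} one after the other.

\begin{theorem}
Let $p\geq1$, let $(X,\d,\mm)$ be geodesic with
\[
\beta:=\sup_{x\in X,\,r>0}\frac{\mm(B_{2r}(x))}{\mm(B_r(x))}\in(1,+\infty),
\]
and let $N=\log_2\beta$. The following are equivalent.
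\begin{itemize}
\item[\bf(a)] For some $C_1,C_2>0$ and all $u\in\Lip_b(X,\d)$,
\begin{align*}
\varliminf_{\lambda\to+\infty}\lambda^p(\mm\times\mm)(E_{\lambda,u})&\geq C_1\int_X\frac{\lip(u)^{N+p}}{\Lip(u)^N}\,\d\mm,\\
\varlimsup_{\lambda\to+\infty}\lambda^p(\mm\times\mm)(E_{\lambda,u})&\leq C_2\int_X\Lip(u)^p\,\d\mm.
\end{align*}
\item[\bf(b)] For some $a_1,a_2>0$, we have $a_1\leq\theta_N^-\leq\theta_N^+\leq a_2$ almost everywhere.
\end{itemize}
\end{theorem}

\begin{proof}
We use the Lebesgue differentiation theorem for doubling measures \cite[Section 3.4]{HKST}: if $g$ is integrable on balls, then its averages over $B_r(x)$ tend to $g(x)$ as $r\to0$, for a.e.\ $x$.

Condition (A) holds. Indeed, a hole $B_{\eta t}(w)$ with $t=\d(w,x)$ satisfies $B_{\eta t}(w)\subseteq B_{(1+\eta)t}(x)\subseteq B_{(2+\eta)t}(w)$, so by doubling it carries a fixed fraction of the mass of $B_{(1+\eta)t}(x)$. Thus a porous Borel set contains none of its density points, and it is null.

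Next, if $k\geq1$ and $2^{k-1}s<r\leq2^ks$, then
\[
\mm(B_r(x))\leq\beta^k\mm(B_s(x))\leq\beta(r/s)^N\mm(B_s(x)).
\]
Letting $s\to0$ with $r$ fixed, we get
\begin{equation}\label{compare}
\theta_N^+\leq\Theta_{N,1}\leq\beta\,\theta_N^-\quad\text{on }X.
\end{equation}

${\bf(b)}\Rightarrow{\bf(a)}$. Condition (B) holds by \eqref{compare}, so Theorem~\ref{main} applies.

${\bf(a)}\Rightarrow{\bf(b)}$. Let $B=B_R(x_0)$ be a ball with $\mm(\{\d(\cdot,x_0)=R\})=0$; for each $x_0$ this excludes only countably many $R$. Put $u:=\max\{R-\d(\cdot,x_0),0\}$. This function is $1$-Lipschitz, changes at unit rate in $B$ along geodesics issuing from $x_0$, and vanishes outside $B$. Hence $\lip(u)=\Lip(u)=\chi_B$ a.e. By Theorem~\ref{lower} and {\bf(a)},
\[
5^{-N-p}\int_B\theta_N^-\,\d\mm\leq C_2\,\mm(B).
\]
Differentiating, we find $\theta_N^-\leq5^{N+p}C_2$ a.e., so (B) holds by \eqref{compare}. Now Theorem~\ref{upper} and {\bf(a)} give $C_1\mm(B)\leq\int_B\theta_N^+\,\d\mm$, and therefore $\theta_N^+\geq C_1$ a.e. By \eqref{compare}, statement {\bf(b)} holds with $a_1=C_1/\beta$ and $a_2=5^{N+p}\beta C_2$.
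\end{proof}

\end{document}
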